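\documentclass[a4paper,11pt]{amsart}

\usepackage[textwidth=15cm,textheight=24cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\VMOA}{\mathit{VMOA}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Invariant subspaces of Volterra operators]{Rigidity of invariant subspaces of generalised Volterra operators on $H^p$}
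\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $g$ is a close-to-convex map of the unit disc onto a Jordan domain, then the only non-zero closed invariant subspaces of the generalised Volterra operator $T_g$ on $H^p$, $1\le p<\infty$, are the spaces $z^mH^p$. The geometric hypothesis says that the tangent of the boundary never turns back by more than $\pi$, and this bound is sharp: for every larger angle there is a univalent polynomial $g$ such that $T_g$ has a continuum of invariant subspaces with pairwise trivial intersections. Univalent polynomials also give rise to invariant subspaces of any finite index.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the invariant subspaces of the generalised Volterra operators
\[
 T_gf(z)=\int_0^z f(w)g'(w)\,dw,\qquad z\in\D,
\]
on the Hardy spaces $H^p$ of the unit disc $\D$, where $1\le p<\infty$. By \cite{AleSis}, $T_g$ is bounded precisely for $g\in\BMOA$ and compact precisely for $g\in\VMOA$; see \cite{Aleman06} for a survey. Miihkinen, Nieminen, Saksman and Tylli \cite{MNST} proved that these operators are rigid as regards the subspaces on which they are bounded below: whatever the symbol, such a subspace contains $\ell^p$ if it is infinite-dimensional. We ask whether the subspaces that $T_g$ maps into themselves are similarly restricted.

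The spaces $z^mH^p$ are always invariant. Recall that an operator is \emph{unicellular} if its closed invariant subspaces are totally ordered by inclusion. If $T_g$ is unicellular, then the invariant subspace generated by the constant $1$ is all of $H^p$. This means that the polynomials in $g$ are dense, so $g$ must be univalent. The density holds for every conformal map onto a Jordan domain, and one might expect $T_g$ to be unicellular for all such symbols. It turns out that the shape of the domain matters. For univalent $g$ put
\[
 \kappa(g)=\sup\{\arg g'(z)-\arg g'(e^{it}z)-t:\ z\in\D,\ t\ge0\},
\]
using a continuous branch of $\arg g'$. This is the largest angle by which the tangents of the curves $t\mapsto g(re^{it})$ turn back. Thus $\kappa(g)=0$ means that $g(\D)$ is convex. By Kaplan's theorem \cite{Kaplan}, $\kappa(g)\le\pi$ if and only if $g$ is \emph{close-to-convex}, that is, $\re(g'/k')>0$ for some convex univalent $k$. Our main result covers this whole class.

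\begin{theorem}\label{thm:main0}
Let $1\le p<\infty$ and let $g$ be close-to-convex and continuous on $\overline\D$. If $g$ is one-to-one on $\overline\D$, then the non-zero closed $T_g$-invariant subspaces of $H^p$ are exactly
\[
 z^mH^p,\qquad m=0,1,2,\dots.
\]
Otherwise $T_g$ is not unicellular.
\end{theorem}

The close-to-convex functions include all starlike functions, all functions with $\re g'>0$, and all maps onto domains that are convex in one direction. Remark~\ref{comm} contains further comments on the hypotheses. For locally uniform convergence no boundary condition is needed at all.

\begin{corollary}\label{cor1}
Let $g$ be any close-to-convex function, and let $f$ be analytic in $\D$ with $f(0)\neq0$. Then every analytic function in $\D$ is a locally uniform limit of linear combinations of $f,T_gf,T_g^2f,\dots$.
\end{corollary}

Both statements break down as soon as the bound $\pi$ is relaxed, however smooth the symbol may be.

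\begin{theorem}\label{thm:wild}
Let $1\le p<\infty$.

\textup{(a)} For every $\varepsilon>0$ there is a polynomial $g$, one-to-one on $\overline\D$, with $\kappa(g)<\pi+\varepsilon$, such that $T_g$ has non-zero closed invariant subspaces $M_c\subset H^p$, $|c|=1$, satisfying $M_c\cap M_{c'}=\{0\}$ for $c\ne c'$.

\textup{(b)} For every $n\ge1$ there is a polynomial $g$, one-to-one on $\overline\D$, such that $T_g$ has a closed invariant subspace $M\subset H^p$ with $\dim(M/\overline{T_gM})=n$.
\end{theorem}

In (b) every subspace between $\overline{T_gM}$ and $M$ is invariant. Hence the invariant subspace lattice contains that of all subspaces of $\C^n$.

Let us compare these results with earlier work. For $g(z)=z$ and $p=2$ the operator is a weighted shift, and its unicellularity goes back to Donoghue and Nikolskii, see \cite{Donoghue} and \cite[Chap.~4]{RR}. Aleman and Korenblum \cite{AleKor} treated this symbol on $H^p$, allowing the integration to start anywhere in $\overline\D$. Very recently Avelin \cite{Avelin} has studied the problem for convex image domains. On a starlike domain one can use the convolution $\int_0^zf(z-w)h(w)\,dw$, as Wigley \cite{Wigley} did for the space of all analytic functions. This product is not defined on other domains. To our knowledge, Theorem~\ref{thm:main0} is the first positive result beyond the starlike case, and no Jordan domain was known for which its conclusion fails.

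Section~\ref{horse} presents, as an appetiser, the example behind Theorem~\ref{thm:wild}(a). It exhibits the obstruction that has to be ruled out in the proof of Theorem~\ref{thm:main0}, which is given in Section~\ref{proof}. As in \cite{AleKor}, we work with entire functions of exponential type. Theorem~\ref{thm:wild}(b) is proved at the end of the paper.

We refer to \cite{Duren}, \cite{PomU} and \cite{PomB} for Hardy spaces and conformal maps, and to \cite{Rudin} for the theorems of Runge and Mergelyan. We write $\T=\partial\D$, $[a,b]$ for a line segment, and $a\wedge b=\im(\bar ab)$. We shall need Lewandowski's theorem \cite{Lew}, see also \cite[Sec.~2.3]{PomU}: \emph{if $g$ is close-to-convex, then $\C\setminus g(\D)$ is a union of closed half-lines such that the corresponding open half-lines are pairwise disjoint.}

\section{Appetiser:\ a horseshoe}
\label{horse}

Let $L$ be large and put $s=\frac12+iL$ and $b=\frac98-\frac iL$. Let $W_+$ be the open $\frac1{16}$-neighbourhood of $[b,s]$, and let $W_-$ be its mirror image in the imaginary axis. Then $s-1\in W_-$, and $W_\pm$ meet the real axis inside the intervals $\pm(1,\frac54)$. Define
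\[
 W=\{\im z<0\}\cup\{|z|<\tfrac14\}\cup W_+\cup W_-.
\]

\begin{claim}
For each $c\in\T$ there are analytic functions $f_0,f_1,\dots$ on $W$ such that $f_0(0)\ne0$, $f_{n+1}'=f_n$, $f_{n+1}(0)=0$ and
\begin{equation}\label{period}
 f_n(z+1)=cf_n(z)\quad\text{for $z$ near $s-1$ and all $n\ge0$.}
\end{equation}
\end{claim}

\begin{proof}
For $\psi\in C[-\frac14,\frac14]$ set
\[
 A\psi(z)=\frac{c}{2\pi i}\int_0^{1/4}\frac{\psi(t)\,dt}{z-1-t}
 +\frac{\bar c}{2\pi i}\int_{-1/4}^{0}\frac{\psi(t)\,dt}{z+1-t}.
\]
As an operator on $C[-\frac14,\frac14]$, $A$ has norm at most $1/(3\pi)$. Hence the equation $\psi=1+A\psi$ has a solution, and $\psi(0)\ne0$. The function $\Phi_0=1+A\psi$ is analytic in $\C\setminus\{x\in\R:|x|\ge1\}$ and extends $\psi$. On this domain put $\Phi_{n+1}(z)=\int_0^z\Phi_n(w)\,dw$. We have
\begin{equation}\label{jump}
 \Phi_n(x-i0)-\Phi_n(x+i0)=
 \begin{cases} c\,\Phi_n(x-1), & 1<x<\frac54,\\
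 \bar c\,\Phi_n(x+1), & -\frac54<x<-1.\end{cases}
\end{equation}
For $n=0$ this is the jump formula for Cauchy integrals. The general case follows by integrating from $\pm1$ to $x$, since the singularities of $\Phi_0$ at $\pm1$ are only logarithmic.

Let $f_n=\Phi_n$ in the lower half-plane and in the disc $\{|z|<\frac14\}$. In the parts of $W_+$ and $W_-$ above the real axis put, respectively,
\[
 f_n(z)=\Phi_n(z)+c\,\Phi_n(z-1),\qquad f_n(z)=\Phi_n(z)+\bar c\,\Phi_n(z+1).
\]
By \eqref{jump} these pieces define an analytic function on $W$, and all the asserted properties can be read off from the formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:wild}(a)}]
The polygonal line with successive vertices $s-1,-\bar b,0,b,s$ lies in $W$, and the absolute values of its turning angles add up to $\pi+O(1/L)$. Rounding off the corners, we get a smooth arc in $W$ from $s-1$ through $0$ to $s$ with total absolute curvature $\pi+O(1/L)$. Let $\Omega_0\subset W$ consist of the points within a small fixed distance of this arc. Its boundary is a $C^1$ Jordan curve formed by two parallel arcs and two semicircles, so its tangent turns back by at most $\pi+O(1/L)$. Let $g_0\colon\D\to\Omega_0$ be conformal with $g_0(0)=0$. By Lindel\"of's theorem \cite[Thm~3.2]{PomB} and the maximum principle, $\kappa(g_0)<\pi+\varepsilon$ once $L$ is large.

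Take $r$ close to $1$ and let $g$ be a Taylor polynomial of $g_0(r\,\cdot)$ of high degree. Then $g$ is one-to-one on $\overline\D$, $\kappa(g)<\pi+\varepsilon$, $g(\overline\D)\subset W$ and $s,s-1\in g(\D)$. Let $M_c$ be the closed linear span of the functions $T_g^n(f_0\circ g)=f_n\circ g$, $n\ge0$. If $h\in M_c$, then $h\circ g^{-1}$ satisfies \eqref{period}. If $h$ also belongs to $M_{c'}$ with $c'\ne c$, then $h\circ g^{-1}$ vanishes near $s-1$, whence $h=0$.
\end{proof}

The fact that integration respects a relation such as \eqref{jump} is familiar from \'Ecalle's theory of resurgent functions, see \cite{MS}. Geometrically, the point $s$ is hidden from the origin by an obstacle with tip at $1$, and $s-1$ is hidden by an obstacle with tip at $-1$. Subtracting the tips produces the cycle $s\mapsto s-1\mapsto s$. We shall see that the invariant subspaces other than $z^mH^p$ always require a recurrence of this kind (Proposition~\ref{prop:an}), and that half-lines which do not cross cannot create one (Proposition~\ref{prop:geo}).

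\section{Proof of Theorem~\ref{thm:main0}}
\label{proof}

Unless stated otherwise, $g$ is close-to-convex, continuous and one-to-one on $\overline\D$, and $g(0)=0$. Put $\Omega=g(\D)$ and $X=\{f\circ g^{-1}:f\in H^p\}$, with the norm inherited from $H^p$. Then $T_g$ becomes the operator $Vf(z)=\int_0^zf(w)\,dw$ on $X$. Since $\Omega$ is a Jordan domain, Mergelyan's theorem shows that the polynomials are dense in $X$. Bounded analytic functions are multipliers of $X$, so the operator $f\mapsto\int_a^ze^{\lambda(z-w)}f(w)\,dw$ is bounded on $X$ for all $a\in\Omega$ and $\lambda\in\C$.

To $f\in X$ and $\mu\in X^*$ we associate the entire functions
\[
 \hat\mu(\lambda)=\mu(e^{\lambda z}),\qquad
 F(\lambda)=\mu\Bigl(\int_0^ze^{\lambda(z-w)}f(w)\,dw\Bigr)
 =\sum_{n\ge0}\mu(V^{n+1}f)\lambda^n,
\]
where $\mu$ acts in the variable $z$. Both are of exponential type. The Borel transform of $\hat\mu$ is $\varphi(\zeta)=\sum_{n\ge0}\mu(z^n)\zeta^{-n-1}$. Let $K_\mu$ be the smallest compact convex set which contains $0$ and outside which $\varphi$ extends analytically. By P\'olya's theorem \cite[Chap.~5]{Boas},
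\begin{equation}\label{polya}
 \max_{z\in K_\mu}\re z=\max\Bigl\{0,\ \limsup_{\lambda\to+\infty}\frac{\log|\hat\mu(\lambda)|}{\lambda}\Bigr\}.
\end{equation}
Theorem~\ref{thm:main0} is a consequence of the following more precise statement.

\begin{theorem}\label{thm:main}
Let $f\in X\setminus\{0\}$ and $\mu\in X^*$. If $F$ is of exponential type zero, then $K_\mu=\{0\}$.
\end{theorem}

We first show how this implies the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main0}]
Let $f\in X$ have a zero of exact order $m\ge0$ at the origin, normalised by $f^{(m)}(0)=1$. Suppose that $\mu\in X^*$ annihilates $V^nf$ for all $n\ge0$. Then $F=0$, so $\varphi$ is analytic off the origin by Theorem~\ref{thm:main}. Fix a closed disc $\Delta\subset\Omega$ centred at $0$. The formula
\begin{equation}\label{local}
 \mu(h)=\frac1{2\pi i}\int_{\partial\Delta}h(\zeta)\varphi(\zeta)\,d\zeta
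\end{equation}
holds for polynomials, and hence for all $h\in X$. It also defines $\mu$ on the disc algebra $A(\Delta)$. On this space the operator
\[
 Bh(z)=h(z)+\int_0^zf^{(m+1)}(z-w)h(w)\,dw
\]
commutes with $V$, and it is invertible because $\|(B-I)^n\|\le C^n/n!$. As $V^mB1=f$, we get $\mu(V^mBz^n)=n!\,\mu(V^nf)=0$ for all $n$. Therefore $\mu$ vanishes on $V^mA(\Delta)$, and $\mu(z^k)=0$ for $k\ge m$. By \eqref{local}, $\mu$ annihilates every $h\in X$ with a zero of order at least $m$ at the origin. The Hahn--Banach theorem now shows that $f\circ g$ generates the invariant subspace $z^mH^p$. In an arbitrary non-zero invariant subspace, apply this to an element with the least possible $m$. This proves the first assertion.

Suppose instead that $g(\zeta_1)=g(\zeta_2)=q$ for distinct $\zeta_1,\zeta_2\in\T$. Then $g([\zeta_1,\zeta_2])$ is a Jordan curve in $\Omega\cup\{q\}$. One side of the chord is mapped inside this curve, and $g$ is not constant on any arc, so the curve encloses points of $\partial\Omega$. A half-line in $\C\setminus\Omega$ can leave the enclosed region only through $q$. By Lewandowski's theorem the enclosed part of $\C\setminus\Omega$ therefore lies on one line and contains a segment. Thus $\Omega$ has a straight slit. By reflection, $g^{-1}$ has two distinct analytic limits $\psi_\pm$ on a piece of the slit. Every $H^p$-limit $h$ of polynomials in $g$ satisfies $h\circ\psi_+=h\circ\psi_-$ almost everywhere, but $h(z)=z$ does not. So the polynomials in $g$ are not dense, and $T_g$ is not unicellular.
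\end{proof}

Corollary~\ref{cor1} follows by applying the theorem to $g(r\,\cdot)$ and $f(r\,\cdot)$ for $r<1$, since $\kappa(g(r\,\cdot))\le\kappa(g)$.

To prove Theorem~\ref{thm:main} we fix a family of escape routes from $\Omega$. A \emph{ray} is a pair $(u,e)\in\C\times\T$, identified with the half-line $\{u+se:s\ge0\}$. It is \emph{positive} if $u\wedge e>0$ and \emph{negative} if $u\wedge e<0$. Choose $R_0$ with $\overline\Omega\subset\{|z|<R_0\}$. For each $u\in\conv\Omega\setminus\Omega$ take the part beyond $u$ of one of Lewandowski's half-lines containing $u$. For each $u\notin\conv\Omega$ with $|u|\le R_0$ take $(u,u/|u|)$. Let $\cR$ be the closure of the set of all these rays. It has the following properties.
\begin{enumerate}
\item[(R1)] $\cR$ is compact, none of its rays meets $\Omega$, and every $u\notin\Omega$ with $|u|\le R_0$ is the initial point of one of them.
\item[(R2)] If two rays of $\cR$ meet $\R$ at $x_1<x_2$ and their directions satisfy $\arg e_1,\arg e_2\in(0,\pi)$, then $\arg e_1\ge\arg e_2$. The same holds after any rotation about the origin.
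\item[(R3)] If $\cR$ contains a positive (negative) ray, then it contains a positive (negative) ray starting in $\conv\Omega$.
\end{enumerate}
Indeed, every positive or negative ray of $\cR$ is a limit of rays of the first kind, which gives (R3). If (R2) failed, two such rays would cross transversally in the upper half-plane. So would the approximating rays, which is impossible.

For a compact set $K$ define the compact set
\[
 S(K)=\{0\}\cup\{z-u:\ z\in K,\ (u,e)\in\cR\text{ meets }[0,z]\}.
\]
Theorem~\ref{thm:main} is immediate from the next two propositions.

\begin{prop}\label{prop:an}
If $f\ne0$ and $F$ is of exponential type zero, then $K_\mu\subset\conv S(K_\mu)$.
\end{prop}

\begin{prop}\label{prop:geo}
If $K$ is compact and convex and $0\in K\subset\conv S(K)$, then $K=\{0\}$.
\end{prop}

We begin with Proposition~\ref{prop:an}. Our first lemma will let us replace $f$ by a function that is analytic across $\partial\Omega$, at the cost of an arbitrarily small exponential factor. Below, constants denoted by $C$ are independent of $\lambda>0$.

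\begin{lemma}\label{le:retract}
Let $f\in X$ and $\delta>0$. There is a polynomial $\sigma$ such that $\sigma(\overline\Omega)\subset\Omega$, $|\sigma(z)-z|<\delta$ on $\overline\Omega$, and
\[
 \Bigl\|\int_{\sigma(z)}^ze^{\lambda(z-w)}f(w)\,dw\Bigr\|_X\le Ce^{2\delta\lambda},\qquad\lambda>0.
\]
\end{lemma}

\begin{proof}
Choose $r<1$ so that $|g(\zeta)-g(\xi)|<\delta/2$ whenever $|\zeta-\xi|\le1-r$. Put $g_r=g(r\,\cdot)$ and $\sigma_0=g_r\circ g^{-1}$. By Mergelyan's theorem there is a polynomial $\sigma$ such that $|\sigma-\sigma_0|<\delta/2$ on $\overline\Omega$ and all the segments $[\sigma(z),\sigma_0(z)]$ lie in one compact subset of $\Omega$. The integral over this segment is bounded by $Ce^{\delta\lambda}$.

Let $G=T_g\bigl((f\circ g)e^{\lambda(g_r-g)}\bigr)$, so that $\|G\|_{H^p}\le Ce^{\delta\lambda/2}$. At $z=g(\zeta)$ the integral from $\sigma_0(z)$ to $z$ equals $e^{\lambda(g(\zeta)-g_r(\zeta))}$ times
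\[
\begin{split}
 \int_{r\zeta}^{\zeta}e^{\lambda(g_r(\zeta)-g_r(\xi))}G'(\xi)\,d\xi
 ={}&G(\zeta)-e^{\lambda(g_r(\zeta)-g_r(r\zeta))}G(r\zeta)\\
 &+\lambda\int_r^1e^{\lambda(g_r(\zeta)-g_r(s\zeta))}g_r'(s\zeta)G(s\zeta)\zeta\,ds.
\end{split}
\]
Each exponential is bounded by $e^{\delta\lambda/2}$, and $g_r'$ is bounded. Minkowski's inequality gives the bound $C(1+\lambda)e^{3\delta\lambda/2}$ for the norm.
\end{proof}

The second lemma treats a single pole, which is pushed out along its ray in the manner of Runge. Write $K=K_\mu$, let $K^s$ be the closed $s$-neighbourhood of $K$, and put $\tau=\max_K\re z$. Assume that
\begin{equation}\label{gap}
 \tau>\max_{S(K)}\re z.
\end{equation}
Then $\tau>0$. By compactness we can fix $\delta>0$ so that $5\delta\le\tau$, $\{|z|\le5\delta\}\subset\Omega$, and
\begin{equation}\label{shadow}
 \re(z-u)\le\tau-5\delta\quad\text{if $z\in K^{5\delta}$ and $(u,e)\in\cR$ comes within $5\delta$ of $[0,z]$.}
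\end{equation}
Put $a=3\delta$ and, for $u\notin\overline\Omega$ and $\lambda>0$,
\[
 k_u(z)=\int_a^z\frac{e^{\lambda(z-w)}}{u-w}\,dw,\qquad z\in\Omega,
\]
where the path of integration lies in $\Omega$.

\begin{lemma}\label{le:pole}
Under assumption \eqref{gap} we have $|\mu(k_u)|\le Ce^{(\tau-2\delta)\lambda}$, uniformly for $u$ in compact subsets of $\{|u|<R_0\}\setminus\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function supported in $K^\delta$ and equal to $1$ near $K$. By Green's formula the measure $d\nu=-\pi^{-1}\varphi\,\bar\partial\chi\,dx\,dy$ satisfies $\mu(E)=\int E\,d\nu$ for every entire function $E$. It has bounded density and is supported in $K^\delta$.

For almost every $z\in K^\delta$ define $\tilde k_u(z)$ by the same formula as $k_u(z)$, but integrating along $[a,z]\subset K^{3\delta}$. On this segment $\re(z-w)\le\tau-2\delta$. Moreover, $\int_{[a,z]}|dw|/|u-w|$ has bounded integral with respect to $|\nu|$, because $|u-a|\ge2\delta$ and $1/|z|$ is locally integrable. Hence
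\begin{equation}\label{straight}
 \int|\tilde k_u|\,d|\nu|\le Ce^{(\tau-2\delta)\lambda}.
\end{equation}
Let $U$ be the unbounded component of the complement of $\overline\Omega\cup K^{3\delta}$. If $v\in U$, then $1/(v-w)$ is a uniform limit of polynomials on $\overline\Omega\cup K^{3\delta}$. This gives entire functions converging to $k_v$ in $X$ and to $\tilde k_v$ uniformly on $K^\delta$. Therefore
\begin{equation}\label{runge}
 \mu(k_v)=\int\tilde k_v\,d\nu,\qquad v\in U.
\end{equation}

It suffices to prove the lemma for $u$ in a small neighbourhood of a given point $u_0$. Take a ray $(u_0,e)\in\cR$. There is a continuous map $\Theta\colon\C\setminus\Omega\to\C\setminus\overline\Omega$ which fixes $u_0$ and moves each point by less than $\delta/2$. Indeed, by Carath\'eodory's theorem we may identify $\C\setminus\Omega$ with $\{|\zeta|\ge1\}$ and use $\zeta\mapsto\max\{1,\rho/|\zeta|\}\zeta$ with $\rho>1$ close to $1$. If the ray misses $K^{5\delta}$, its image under $\Theta$ shows that $u_0\in U$, and \eqref{straight} and \eqref{runge} finish the proof.

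Otherwise let $u^*$ be the last point of the ray in $K^{5\delta}$. The image of the rest of the ray shows that $v=\Theta(u^*)\in U$. Approximating $\Theta([u_0,u^*])$ and adding the segment $[u,u_0]$, we obtain a polygonal path $L$ from $u$ to $v$ within distance $\delta$ of $[u_0,u^*]$. For $u$ near $u_0$, its length and its number of sides are bounded, and its distance from $\overline\Omega$ is bounded below. From \eqref{shadow} we get
\begin{equation}\label{onL}
\begin{aligned}
 \re(\zeta-u)&\le\tau-3\delta&&\text{if $\zeta\in L$},\\
 \re(z-u)&\le\tau-4\delta&&\text{if $z\in K^\delta$ and $[a,z]$ meets $L$}.
\end{aligned}
\end{equation}
The first inequality uses \eqref{shadow} with $z=u^*$. For the second, note that $[0,z]$ comes within $4\delta$ of the ray.

Now put $J(z)=\int_Le^{\lambda(\zeta-u)}(\zeta-z)^{-1}\,d\zeta$. Integration by parts gives
\[
 J'(z)-\lambda J(z)=\frac1{u-z}-\frac{e^{\lambda(v-u)}}{v-z},\qquad z\notin L,
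\]
and $e^{-\lambda z}J(z)$ jumps by $\pm2\pi ie^{-\lambda u}$ across each side of $L$. Consequently
\begin{align*}
 k_u-e^{\lambda(v-u)}k_v&=J-J(a)e^{\lambda(z-a)}&&\text{in $\Omega$},\\
 \tilde k_u-e^{\lambda(v-u)}\tilde k_v&=J-J(a)e^{\lambda(z-a)}+2\pi i\,\iota(z)e^{\lambda(z-u)}&&\text{a.e.\ in $K^\delta$},
\end{align*}
where $\iota(z)$ is the signed number of crossings of $[a,z]$ with $L$. Apply $\mu$ to the first identity, integrate the second against $\nu$, and subtract. The terms containing $v$ cancel by \eqref{runge}, and so do those containing $J(a)$. We are left with
\[
 \mu(k_u)=\int\tilde k_u\,d\nu+\mu(J)-\int J\,d\nu-2\pi i\int\iota(z)e^{\lambda(z-u)}\,d\nu(z).
\]
The first term is controlled by \eqref{straight}. By \eqref{onL}, the other three are $O(e^{(\tau-3\delta)\lambda})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:an}]
Suppose that the inclusion fails. After a rotation of $\Omega$ we may assume \eqref{gap}. Fix $\delta$ and $a$ as above, and let $\sigma$ be given by Lemma~\ref{le:retract}. Split the integral defining $F$ as
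\begin{equation}\label{split}
 \int_0^ze^{\lambda(z-w)}f(w)\,dw=\int_0^{\sigma(a)}+\int_{\sigma(a)}^{\sigma(z)}+\int_{\sigma(z)}^z.
\end{equation}
The first term is $c(\lambda)e^{\lambda z}$, where $c(\lambda)=\int_0^{\sigma(a)}e^{-\lambda w}f(w)\,dw$. Here $\re\sigma(a)>0$ and $[0,\sigma(a)]\subset\Omega$. If $f$ has a zero of exact order $m$ at the origin, repeated integration by parts gives $c(\lambda)\sim f^{(m)}(0)\lambda^{-m-1}$ as $\lambda\to+\infty$.

The set $\{|w|<R_0:\sigma(w)\in\Omega,\ |\sigma(w)-w|<\delta\}$ is an open neighbourhood of $\overline\Omega$, on which
\[
 f_\lambda(w)=e^{\lambda(w-\sigma(w))}f(\sigma(w))\sigma'(w)
\]
is analytic. Choose a cycle $\Gamma$ in this set, disjoint from $\overline\Omega$, for which Cauchy's formula holds on $\overline\Omega$. After a change of variables the second term in \eqref{split} becomes
\[
 \int_a^ze^{\lambda(z-w)}f_\lambda(w)\,dw=\frac1{2\pi i}\int_\Gamma f_\lambda(u)k_u(z)\,du,
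\]
and $|f_\lambda|\le Ce^{\delta\lambda}$ on $\Gamma$. Applying $\mu$ to \eqref{split} and using both lemmas, we obtain
\[
 |c(\lambda)\hat\mu(\lambda)|\le|F(\lambda)|+Ce^{(\tau-\delta)\lambda}+Ce^{2\delta\lambda}\le Ce^{(\tau-\delta)\lambda}.
\]
This contradicts \eqref{polya}.
\end{proof}

It remains to prove the geometric proposition. The first step below excludes the horseshoe of Section~\ref{horse}. The second excludes a pinwheel, in which all the rays turn the same way round the origin.

\begin{proof}[Proof of Proposition~\ref{prop:geo}]
Suppose that $K\ne\{0\}$ and put $Q=\conv S(K)\supset K$. If $(u,e)\in\cR$ meets $[0,z]$, then $z=\gamma(u+se)$ with $\gamma\ge1$ and $s\ge0$. Every non-zero extreme point $t$ of $Q$ lies in $S(K)$. Hence there is a ray $(u,e)\in\cR$ such that
\begin{equation}\label{attach}
 t+u\in Q\quad\text{and}\quad t=\alpha u+\beta e\ \text{ for some $\alpha,\beta\ge0$.}
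\end{equation}
We call any such ray \emph{attached} to $t$. By (R1), $|u|$ is bounded below on $\cR$, and the angle between $u$ and $e$ is at most $\pi-\eta$ for a fixed $\eta\in(0,\pi/2)$. In particular, \eqref{attach} is preserved under limits.

Put $N(w)=\max_{t\in Q}w\wedge t$ and $n(\theta)=N(e^{i\theta})$, and let $I$ be a component of $\{\theta\in\R:n(\theta)>0\}$. For $\theta\in I$ the maximum is attained on a possibly degenerate segment. Its endpoints $t_\pm(\theta)$ are non-zero extreme points of $Q$, with arguments $\theta<b_-(\theta)\le b_+(\theta)<\theta+\pi$. We use the following standard facts on support functions. We have $b_+(\theta')\le b_-(\theta)$ for $\theta'<\theta$. The function $t_+$ is right-continuous and equals $t_-$ off a countable set. Finally, $\log n$ is locally Lipschitz on $I$, with
\begin{equation}\label{support}
 (\log n)'(\theta)=-\cot(b_+(\theta)-\theta)\quad\text{a.e.}
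\end{equation}
Since $0\in Q$, distinct non-zero extreme points have distinct arguments.

Let $(u,e)$ be attached to $t=t_\pm(\theta)$, and rotate so that $\theta=0$. Then $t$ is a highest point of $Q$, so \eqref{attach} gives $\im u\le0$ and $\im e>0$. Thus the ray meets $\R$ at a point $x\ne0$. As $u\wedge e=x\im e$ and $t\wedge e=\alpha\,u\wedge e$, there are two possibilities:
\begin{equation}\label{types}
\begin{aligned}
 &\text{the ray is positive, $x>0$ and $\arg e\ge\arg t$;}\\
 &\text{the ray is negative, $x<0$ and $\arg e\le\arg t$.}
\end{aligned}
\end{equation}

\emph{Step 1.} Choose $\theta_0\in I$ with $t_+(\theta_0)=t_-(\theta_0)$. Reflecting the plane if necessary, we may assume that a positive ray is attached to this point. Let $P$ be the set of $\theta\in I$ for which a positive ray is attached to $t_+(\theta)$. We claim that $P=\R$.

Suppose that $0\in P$. Then a positive ray $(u,e)$ is attached to $t_-(0)$ as well. For if $t_-(0)\ne t_+(0)$, a negative ray attached to $t_-(0)$ would contradict \eqref{types} and (R2). Moreover $\im u<0$, since otherwise $u>0$ and $t_-(0)+u$ would be a highest point of $Q$ to the right of $t_-(0)$. Hence this ray meets the half-line $\{xe^{i\theta}:x>0\}$ for all $\theta<0$ close to $0$. For such $\theta$, either $t_+(\theta)=t_-(0)$, or $b_+(\theta)<b_-(0)\le\arg e$. In the latter case \eqref{types} and (R2) again exclude a negative ray attached to $t_+(\theta)$. In both cases $\theta\in P$.

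By rotation, $P$ contains a left neighbourhood of each of its points. It also contains the limit in $I$ of any decreasing sequence from $P$, by the right-continuity of $t_+$, the compactness of $\cR$ and \eqref{types}. Thus $P\supset I\cap(-\infty,\theta_0]$. For $\theta\in P$ the argument increases along the attached positive ray by at most $\pi-\eta$, so \eqref{types} gives $b_+(\theta)-\theta\le\pi-\eta$. By \eqref{support}, $(\log n)'\le\cot\eta$ a.e.\ on $P$. Therefore $n$ cannot vanish at a finite left endpoint of $I$. The claim follows by periodicity.

\emph{Step 2.} Let $r(\theta)$ be the infimum of those $x>0$ for which $xe^{i\theta}$ lies on a positive ray of $\cR$. By Step~1 and (R1), $0<r(\theta)<\infty$ and $r(\theta)e^{i\theta}\notin\Omega$. Write $b=b_+$. We show that
\begin{equation}\label{sine}
 r(\theta')\sin(b(\theta)-\theta')\le r(\theta)\sin(b(\theta)-\theta),\qquad\theta<\theta'<b(\theta).
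\end{equation}
Assume that $\theta=0$. There are positive rays meeting $\R$ at points $x$ arbitrarily close to $r(0)$ and having direction $e$ with $b(0)\le\arg e<\pi$. Indeed, the positive ray attached to $t_+(0)$ has such a direction, and by (R2) so has every positive ray that meets the positive axis closer to the origin. Such a ray passes through a point $x'e^{i\theta'}=x+se$ with $x',s>0$. Since $e\wedge e^{ib(0)}\le0$, we get $x'\sin(b(0)-\theta')\le x\sin b(0)$, and \eqref{sine} follows.

We may rewrite \eqref{sine} as $\log r(\theta')-\log r(\theta)\le\int_\theta^{\theta'}\cot(b(\theta)-s)\,ds$. The function $b$ is monotone. Also, $b(\theta)-\theta$ stays in a compact subinterval of $(0,\pi)$, because $n$ is bounded below. Summing over finer and finer partitions and using \eqref{support}, we find for $\theta_1<\theta_2$ that
\[
 \log\frac{r(\theta_2)}{r(\theta_1)}\le\int_{\theta_1}^{\theta_2}\cot(b(s)-s)\,ds=\log\frac{n(\theta_1)}{n(\theta_2)}.
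\]
So the periodic function $rn$ is non-increasing, and hence equal to a constant $c>0$. The boundary of the open convex set $\{N<c\}$ consists of the points $r(\theta)e^{i\theta}$, which lie outside $\Omega$. As $\Omega$ is connected and contains $0$, it follows that $\conv\Omega\subset\{N<c\}$. But no positive ray of $\cR$ meets $\{N<c\}$, by the definition of $r$. This contradicts (R3).
\end{proof}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:main0} are now complete.

\begin{remark}\label{comm}
(1) The continuity of $g$ cannot simply be omitted in Theorem~\ref{thm:main0}. The convex function $g(z)=\log\frac1{1-z}$ gives the model non-compact operator of \cite{MNST}. For $s>1/p$ the functional $\mu_s(f)=\int_0^1f(x)(1-x)^{s-1}\,dx$ is bounded on $H^p$ and satisfies $\mu_s(T_gf)=\mu_s(f)/s$. Its kernel is thus an invariant hyperplane.

\smallskip

(2) The proof of the first assertion of Theorem~\ref{thm:main0} uses only the boundedness of $T_g$ and of point evaluations, the density of the polynomials, and the contractivity of dilations and of multipliers from the unit ball of $H^\infty$. It therefore applies to the standard weighted Bergman spaces for $1\le p<\infty$. Since close-to-convexity is a property of the domain, the integration may start at any point of $\D$. We have not treated starting points on $\T$.

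\smallskip

(3) Theorems~\ref{thm:main0} and~\ref{thm:wild}(a) determine the exact bound on $\kappa(g)$ that guarantees unicellularity for Jordan domains. They do not decide the question for each individual domain with $\kappa(g)>\pi$, and this remains open.
\end{remark}

In the proof of Lemma~\ref{le:pole}, the only contribution that could be dangerous was the residue picked up by a path winding round a pole. We finish by showing that these residues can be prescribed quite freely in a Jordan domain, which produces invariant subspaces of high index.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:wild}(b)}]
For $1\le j\le n$ and $1\le k\le4$ put
\[
 s_{jk}=\frac{(-i)^kj}{8n^2},\qquad
 E_{jk}=\{s_{jk}-i^ke^{i\theta}:|\theta|\le\pi/4\}.
\]
The arcs $E_{jk}$ are pairwise disjoint. Indeed, they lie inside $\T$ for even $k$ and outside $\T$ for odd $k$, those with indices $k$ and $k+2$ lie in opposite half-planes, and those with the same $k$ are distinct translates along the axis of symmetry. Their union $E$ lies in $\{|u|>\frac34\}$ and has connected complement.

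For each $(j,k)$ choose a smooth loop in $\C\setminus E$ based at $s_{jk}$ which winds once round $E_{jk}$, does not wind round the other arcs, and avoids $0$ and the other points $s_{j'k'}$. Move the points $s_{jk}$ along their loops one at a time, using compactly supported isotopies of $\C\setminus E$ that fix $0$ and the remaining points. Let $W$ be the image of the disc $\{|z|<\frac12\}$ under the resulting diffeomorphism. Then $W\subset\C\setminus E$ is a bounded simply connected domain containing $0$ and all the $s_{jk}$. A path in $W$ from $0$ to $s_{jk}$ is homotopic in $\C\setminus E$ to $[0,s_{jk}]$ followed by the chosen loop.

For an $n$-tuple $P=(P_1,\dots,P_n)$ of polynomials let $\|P\|=\max_j\max_{\T}|P_j|$ and
\[
 AP(u)=\sum_{j,k}\int_0^{s_{jk}}\frac{P_j(s_{jk}-w)}{w-u}\,dw,\qquad u\in E,
\]
with paths in $W$. If $u\in E_{jk}$, replacing all the paths by segments changes this sum by $2\pi iP_j(s_{jk}-u)$. The sum over the segments is at most $2\|P\|\sum|s_{jk}|\le\|P\|$ in modulus. For fixed $j$ the points $s_{jk}-u$ with $u\in E_{jk}$ and $1\le k\le4$ cover $\T$, so
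\[
 \max_E|AP|\ge(2\pi-1)\|P\|.
\]
By the Hahn--Banach theorem there are measures $\rho_1,\dots,\rho_n$ on $E$ with $\int AP\,d\rho_l=P_l(0)$ for all $P$. The functions $f_l(w)=\int(w-u)^{-1}\,d\rho_l(u)$ are analytic in $W$. Let $V$ denote integration from $0$ in $W$ and put $\Lambda_j(h)=\sum_k(Vh)(s_{jk})$. Taking $P_j(t)=t^m/m!$ and the other components zero, we get
\begin{equation}\label{biorth}
 \Lambda_j(V^mf_l)=\begin{cases}1&\text{if $j=l$ and $m=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

As in Section~\ref{horse}, choose a polynomial $g$, one-to-one on $\overline\D$, such that $g(0)=0$, $g(\overline\D)\subset W$ and all $s_{jk}$ lie in $g(\D)$. Let $M\subset H^p$ be the closed invariant subspace generated by $f_1\circ g,\dots,f_n\circ g$. These functions span $M$ modulo $\overline{T_gM}$. They are linearly independent modulo $\overline{T_gM}$ by \eqref{biorth}, since the functionals $h\mapsto\Lambda_j(h\circ g^{-1})$ are bounded on $H^p$. Hence $\dim(M/\overline{T_gM})=n$.
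\end{proof}

\end{document}
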